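\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\VC}{\operatorname{VC}}

\title{The sunflower conjecture for bounded VC-dimension\\ has a one-page proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ge, Wang, Xu, and Zhao recently established the Erd\H{o}s--Rado sunflower conjecture for set systems of VC-dimension at most \(d\), with exponential base \(50dr\) for \(r\) petals. We give a one-page proof, with base \(12dr\), that needs only the Sauer--Shelah lemma and the inequalities of Jensen and Markov.
\end{abstract}

\section{Introduction}

Distinct sets \(H_{1},\ldots,H_{r}\) form an \(r\)-\emph{sunflower} if the intersection \(H_{i}\cap H_{j}\) is the same for all \(i\ne j\). In particular, any \(r\) distinct pairwise disjoint sets form one. We call a family \(\ell\)-\emph{uniform} if all its members have \(\ell\) elements, and \(\ell\)-\emph{bounded} if they have at most \(\ell\) elements. The sunflower lemma of Erd\H{o}s and Rado~\cite{ER60} says that an \(\ell\)-uniform family without an \(r\)-sunflower has at most \((r-1)^{\ell}\ell!\) members.

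Their sunflower conjecture predicts a bound of the form \(K(r)^{\ell}\), and it is still open. The best known general bound is \((Cr\log\ell)^{\ell}\), where here and below \(C\) denotes an absolute constant. It is due to Bell, Chueluecha, and Warnke~\cite{BCW21}, who built on the spread method of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ21} and its refinement by Rao~\cite{Rao20}.

A family \(\cH\) \emph{shatters} a set \(D\) if every subset of \(D\) equals \(H\cap D\) for some \(H\in\cH\). The \emph{VC-dimension} \(\VC(\cH)\) is the maximum size of a set that \(\cH\) shatters. Several well-known conjectures have been verified when this parameter is bounded, among them the Schur--Erd\H{o}s conjecture~\cite{FPS21} and the Erd\H{o}s--Hajnal conjecture~\cite{NSS25}.

For sunflowers, this line of work began with Fox, Pach, and Suk~\cite{FPS23}, whose bound for VC-dimension at most \(d\) has an exponential base that grows very slowly with \(\ell\). Balogh, Bernshteyn, Delcourt, Ferber, and Pham~\cite{BBDFP25} lowered the base to \(Cr(\log d+\log^{*}\ell)\). The first base independent of \(\ell\) for every \(d\) was obtained by Ge, Wang, Xu, and Zhao~\cite{GWXZ26}, who proved the bound \((50dr)^{\ell}\) for \(\ell\)-uniform families and \(\sum_{k=0}^{\ell}(50dr)^{k}\) for \(\ell\)-bounded families. Shangguan~\cite{Sha26} then reached the base \(Cr\log(d+1)\) by a longer argument, which combines a weighted trace estimate, minimum fragments, and a form of the Park--Pham theorem. We give a short proof of the theorem of Ge, Wang, Xu, and Zhao, in a slightly stronger form that contains both of their bounds.

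\begin{theorem}\label{thm:main}
For all integers \(d\ge 1\), \(r\ge 2\), and \(\ell\ge 0\), every \(\ell\)-bounded family \(\cH\) with \(\VC(\cH)\le d\) that contains no \(r\)-sunflower satisfies
\[
\abs{\cH}\le (12dr)^{\ell}.
\]
\end{theorem}

The plan of playing spreadness against the Sauer--Shelah lemma, in order to bound the sum of the squared inclusion probabilities, comes from~\cite{GWXZ26}. We use Jensen's inequality in place of entropy, as Shangguan does when bounding the number of elements whose inclusion probability exceeds a level \(t\), see~\cite[proof of Proposition~2.1]{Sha26}. The induction that produces a spread family is standard~\cite{ALWZ21,Rao20}.

The new step is to bound the total \emph{weight} of the elements above level \(t\), and to apply the Sauer--Shelah lemma with a free parameter set equal to the same \(t\). The resulting inequality is linear in the unknown weight, and its integral over \(t\) is exactly the required sum of squares. This replaces the main technical part of~\cite{GWXZ26}, which consists of a dyadic decomposition, an implicit inequality to be solved at each scale, and separate estimates for large and small classes. We finish with the maximal matching argument of Erd\H{o}s and Rado, applied to the members of small weight, so neither the Caro--Wei bound nor a reduction to uniform families is needed.

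\section{Proof of main result}

\subsection{Notation and Tools}

The hypotheses of Theorem~\ref{thm:main} pass to subfamilies, so we may work on a finite ground set \(X\). Logarithms are natural. Given a nonempty family \(\cG\subseteq 2^{X}\), let \(G\) be a uniformly random member of \(\cG\), and put
\[
\mu_{x}=\mathbb{P}(x\in G),\qquad \mu(E)=\sum_{x\in E}\mu_{x}=\mathbb{E}\abs{G\cap E}
\]
for \(x\in X\) and \(E\subseteq X\). We call \(\mu(E)\) the \emph{weight} of \(E\). Note that at most \(\mu(E)\abs{\cG}\) members of \(\cG\) meet \(E\). The family \(\cG\) is \emph{\(q\)-spread} if \(\mathbb{P}(T\subseteq G)\le q^{\abs{T}}\) for all \(T\subseteq X\). We write \(\cG|_{E}=\{A\cap E:A\in\cG\}\) for the \emph{trace} of \(\cG\) on \(E\).

Our one combinatorial tool is the Sauer--Shelah lemma~\cite{Sauer72,Shelah72,VC71}.

\begin{lemma}\label{lem:sauer}
If \(\VC(\cG)\le d\), then \(\abs{\cG|_{E}}\le\sum_{i=0}^{d}\binom{\abs{E}}{i}\) for every \(E\subseteq X\).
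\end{lemma}

For \(0<t\le 1\) and \(i\le d\) we have \(t^{i-d}\ge 1\), so the lemma gives the familiar estimate
\begin{equation}\label{eq:sauer}
\abs{\cG|_{E}}\le t^{-d}(1+t)^{\abs{E}}\le t^{-d}e^{t\abs{E}}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

We first show that the members of a spread family of small VC-dimension have small weight on average.

\begin{lemma}\label{lem:weight}
If \(\cG\) is \(q\)-spread with \(0<q\le e^{-2}\), and \(\VC(\cG)\le d\), then
\[
\mathbb{E}\,\mu(G)=\sum_{x\in X}\mu_{x}^{2}\le 3dq.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
The equality is linearity of expectation. For \(0<t\le q\), let \(E_{t}=\{x\in X:\mu_{x}>t\}\), so that \(t\abs{E_{t}}\le\mu(E_{t})\). Spreadness gives \(\mathbb{P}(G\cap E_{t}=R)\le q^{\abs{R}}\) for every set \(R\). By Jensen's inequality, this bound, and~\eqref{eq:sauer},
\[
q^{-\mu(E_{t})}
\le\mathbb{E}\,q^{-\abs{G\cap E_{t}}}
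=\sum_{R\in\cG|_{E_{t}}}\mathbb{P}(G\cap E_{t}=R)\,q^{-\abs{R}}
\le\abs{\cG|_{E_{t}}}
\le t^{-d}e^{\mu(E_{t})}.
\]
Put \(L=\log(1/q)\ge 2\). Taking logarithms, we get \((L-1)\mu(E_{t})\le d\log(1/t)\). Each \(x\) has \(\mu_{x}\le q\), and contributes \(\mu_{x}\) to \(\mu(E_{t})\) exactly when \(t<\mu_{x}\). Hence
\[
\sum_{x\in X}\mu_{x}^{2}
=\int_{0}^{q}\mu(E_{t})\,\mathrm{d}t
\le\frac{d}{L-1}\int_{0}^{q}\log\frac{1}{t}\,\mathrm{d}t
=\frac{L+1}{L-1}\,dq
\le 3dq.\qedhere
\]
\end{proof}

The theorem now follows by induction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(Q=12dr\) and \(q=1/Q\), so that \(q<e^{-2}\). We use induction on \(\ell\). If \(\ell=0\), then \(\cH\subseteq\{\varnothing\}\) and the bound holds. Let \(\ell\ge 1\), and suppose for a contradiction that \(N=\abs{\cH}>Q^{\ell}\).

Let \(T\) be a nonempty subset of some member of \(\cH\). The family \(\{H\setminus T:T\subseteq H\in\cH\}\) is \((\ell-\abs{T})\)-bounded. Any set that it shatters avoids \(T\), and is therefore shattered by \(\cH\). Any \(r\)-sunflower in it becomes an \(r\)-sunflower in \(\cH\) when \(T\) is put back. By induction, \(T\) lies in at most \(Q^{\ell-\abs{T}}<q^{\abs{T}}N\) members of \(\cH\). Thus \(\cH\) is \(q\)-spread.

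Define weights with respect to \(\cH\), and call a member \(H\) \emph{light} if \(\mu(H)\le\frac{1}{2r}\). By Lemma~\ref{lem:weight}, the average weight of a member is at most \(3dq=\frac{1}{4r}\). Markov's inequality shows that at least \(N/2\) members are light.

Now take a maximal collection of pairwise disjoint light members. It has at most \(r-1\) members because \(\cH\) has no \(r\)-sunflower, so its union \(U\) satisfies \(\mu(U)\le\frac{r-1}{2r}\). By maximality, every nonempty light member meets \(U\). Allowing for the empty set and using \(N>Q>2r\), we find that the number of light members is at most
\[
1+\mu(U)N\le 1+\frac{N}{2}-\frac{N}{2r}<\frac{N}{2}.
\]
This contradiction proves the theorem.
\end{proof}

\end{document}
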